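\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\ints{{\mathbb Z}}
\newcommand\grp[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Short Proofs of Uniform Mixing on Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main results of Godsil and Zhan on uniform mixing. The first determines which Cayley graphs over $\ints_3^d$ of valency $2(d+2)$ mix uniformly at time $2\pi/9$. Our argument uses only orthogonal complements, and it settles every valency at once. The second provides Cayley graphs over $\ints_3^d$ and $\ints_4^d$ that mix uniformly at arbitrarily small times. We obtain all of their families of this kind by expanding a single Kronecker power.

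\vspace{.1in}
\par\noindent{\em Keywords}: quantum walk, uniform mixing, Cayley graph, ternary code
\end{abstract}

\section{Introduction}

Let $X$ be a graph with adjacency matrix $A$. The continuous quantum walk on $X$ has the unitary \textsl{transition matrix}
\[U(t)=\exp(itA),\]
and $X$ admits \textsl{uniform mixing} at time $t$ if all entries of $U(t)$ have the same absolute value. The basic examples are the Hamming graphs $H(d,q)$ with $q\le4$ \cite{ABTW,BKMT,MR}. Mullin \cite{Mullin} studied their quotients, and Chan \cite{Chan} found distance graphs of cubes that mix arbitrarily early. Building on this work, Godsil and Zhan \cite{GZ} established the following.

\begin{enumerate}[(A)]
\item A characterization of the quotients $H(d,3)/\grp{a,b}$ with uniform mixing at time $2\pi/9$. These quotients are the connected Cayley graphs over $\ints_3^{d-2}$ of valency $2d$.
\item For $q\in\{3,4\}$ and each $k\ge3$, explicit Cayley graphs over a power of $\ints_q$ with uniform mixing at time $2\pi/q^k$.
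\end{enumerate}

Their proof of (A) starts from a criterion of Mullin on the weight distributions of all cosets of a code. It derives equations for the way weights change between the code and a coset, and solves them case by case. Their proof of (B) passes through the eigenvalues of the Hamming scheme and a chain of identities and congruences for Krawtchouk polynomials.

Here we prove both results without finding the weight distribution of any coset or the spectrum of any of these graphs. Theorem~\ref{main} shows that $H(d,3)/\Gamma$ mixes at time $2\pi/9$ exactly when $\Gamma\cap\Gamma^\perp=0$. Result (A) is then the evaluation of a $2\times2$ determinant (Corollary~\ref{two}). The same proof answers the first open question of \cite{GZ} for $q=3$. Theorem~\ref{unions} proves (B), and Theorem~\ref{distance} contains the remaining families given for it in \cite{GZ}. The only result we quote is Kummer's theorem on binomial coefficients, which is needed only for Theorem~\ref{distance}.

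Our tools have precedents. The manipulations in Theorem~\ref{main} are classical ones for quadratic Gauss sums. Jaeger \cite{Jaeger} showed that $\Gamma\cap\Gamma^\perp$ controls the modulus of the weight enumerator of a ternary code at a cube root of unity (see also \cite{GL}), and the necessity of our condition can also be deduced from his formula. In the binary setting, Shepherd \cite{Shepherd} showed that the distribution at time $\pi/4$ is uniform on an affine subspace. He also used the device behind Lemma~\ref{drop}: expand the Hamiltonian in commuting projections, and discard the terms whose coefficients are multiples of $2\pi$. For a different approach to abelian Cayley graphs, with a connection to bent functions, see \cite{CWF}.

\section{Hamming Graphs and Their Quotients}

Throughout, $q\in\{3,4\}$ and $p$ is the prime dividing $q$. We write $J$ for the $q\times q$ all-ones matrix, and $\wt(x)$ for the number of non-zero coordinates of $x\in\ints_q^d$. In the \textsl{distance graph} $X_r$ on $\ints_q^d$, vertices $x$ and $y$ are adjacent when $\wt(x-y)=r$. Its adjacency matrix is denoted by $A_r$, and $A_0=I$. The \textsl{Hamming graph} $H(d,q)$ is $X_1$. We begin with the familiar reason that it mixes.

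\begin{lemma}\label{hamming}
If $z=e^{iqt}$ is a primitive $p$-th root of unity, then there is a constant $\gamma\ne0$ such that, for all $x,y\in\ints_q^d$,
\[\exp(itA_1)_{x,y}=\gamma z^{\wt(x-y)}.\]
\end{lemma}

\begin{proof}
Since $H(d,q)$ is the $d$-th Cartesian power of $K_q$, we have $\exp(itA_1)=e^{-idt}\exp(itJ)^{\otimes d}$. Now $J^2=qJ$ and $z^2+(q-2)z+1=0$, so
\[\exp(itJ)=I+\frac{z-1}{q}J=\frac{z+q-1}{q}\bigl(I+z(J-I)\bigr).\qedhere\]
\end{proof}

Let $\Gamma$ be a subspace of $\ints_3^d$ with minimum distance at least three, that is, with no vectors of weight one or two. The \textsl{quotient graph} $H(d,3)/\Gamma$ has the cosets of $\Gamma$ as its vertices, and the neighbours of $x+\Gamma$ are the $2d$ distinct cosets $x\pm e_j+\Gamma$. Let $A$ be its adjacency matrix, and let $P$ be the incidence matrix of cosets against vectors. The neighbours of $x$ map bijectively to those of $x+\Gamma$, so $AP=PA_1$, and hence $U(t)P=P\exp(itA_1)$.

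Put $\omega=e^{2\pi i/3}$. As $\wt(x)\equiv x^Tx\pmod 3$, Lemma~\ref{hamming} gives
\begin{equation}\label{entry}
U(2\pi/9)_{v+\Gamma,\,\Gamma}=\gamma S(v),\qquad\text{where}\quad S(v)=\sum_{x\in v+\Gamma}\omega^{x^Tx}.
\end{equation}
Translations are automorphisms of the quotient, so every column of $U(2\pi/9)$ is a rearrangement of this one.

\section{Quotient Graphs with Any Number of Generators}

We now decide which quotients mix at time $2\pi/9$.

\begin{theorem}\label{main}
Let $\Gamma$ be a subspace of $\ints_3^d$ with minimum distance at least three. Then $H(d,3)/\Gamma$ admits uniform mixing at time $2\pi/9$ if and only if $\Gamma\cap\Gamma^\perp=0$.
\end{theorem}

\begin{proof}
A coset contained in $\Gamma+\Gamma^\perp$ has a representative $v\in\Gamma^\perp$. Then $(v+g)^T(v+g)=v^Tv+g^Tg$ for all $g\in\Gamma$, and so
\[S(v)=\omega^{v^Tv}S(0).\]
If instead $v$ lies outside $\Gamma+\Gamma^\perp=(\Gamma\cap\Gamma^\perp)^\perp$, choose $h\in\Gamma\cap\Gamma^\perp$ with $v^Th\ne0$. The map $x\mapsto x+h$ permutes $v+\Gamma$ and adds $2v^Th$ to $x^Tx$. Thus
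\[S(v)=\omega^{2v^Th}S(v),\]
which forces $S(v)=0$.

So the column in \eqref{entry}, a unit vector, has constant absolute value on the cosets in $\Gamma+\Gamma^\perp$ and vanishes on the others. Uniform mixing therefore occurs if and only if $\Gamma+\Gamma^\perp=\ints_3^d$, that is, $\Gamma\cap\Gamma^\perp=0$.
\end{proof}

Codes with $\Gamma\cap\Gamma^\perp=0$ are Massey's \textsl{codes with complementary duals} \cite{Massey}. As he observed, they are recognized by a Gram determinant. With two generators, this gives result (A), which is \cite[Theorem 5.3]{GZ}.

\begin{corollary}[Godsil and Zhan]\label{two}
Let $a,b$ be a basis of a subspace of $\ints_3^d$ with minimum distance at least three. Then $H(d,3)/\grp{a,b}$ admits uniform mixing at time $2\pi/9$ precisely in the following cases, where congruences are modulo three:
\begin{enumerate}[(i)]
\item $a^Tb\equiv0$, and neither $\wt(a)$ nor $\wt(b)$ is congruent to $0$;
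\item $a^Tb\not\equiv0$, and either $\wt(a)\not\equiv\wt(b)$ or $\wt(a)\equiv\wt(b)\equiv0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $M$ be the matrix with columns $a$ and $b$. A codeword $My$ is orthogonal to $\grp{a,b}$ if and only if $M^TMy=0$. By Theorem~\ref{main}, mixing occurs if and only if
\[\det(M^TM)\equiv\wt(a)\wt(b)-(a^Tb)^2\not\equiv0.\]
If $a^Tb\equiv0$, this is (i). Otherwise it says $\wt(a)\wt(b)\not\equiv1$, which is (ii).
\end{proof}

The theorem can also be read directly from the connection set of a Cayley graph.

\begin{corollary}\label{gram}
Let $X$ be a Cayley graph over $\ints_3^m$ of valency $2d$. Form an $m\times d$ matrix $Q$ by taking one column from each pair $\{c,-c\}$ in the connection set. Then $X$ admits uniform mixing at time $2\pi/9$ if and only if $QQ^T$ is invertible over $\ints_3$.
\end{corollary}

\begin{proof}
If $Q$ has rank less than $m$, then $QQ^T$ is singular, while $X$ is disconnected and cannot mix. Otherwise let $\Gamma=\ker Q$. The columns of $Q$ are non-zero and pairwise independent, so $\Gamma$ has minimum distance at least three, and $Q$ induces an isomorphism from $H(d,3)/\Gamma$ to $X$. Each vector in $\Gamma^\perp$ equals $Q^Ty$ for a unique $y$, and it lies in $\Gamma$ if and only if $QQ^Ty=0$. Now apply Theorem~\ref{main}.
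\end{proof}

When $X$ is connected and $d=m+2$, the kernel of $Q$ has dimension two. Hence Corollary~\ref{two} covers every connected Cayley graph over $\ints_3^m$ of valency $2(m+2)$.

Godsil and Zhan asked whether the weight distribution of $\Gamma$ alone decides mixing. For $q=3$ it does. By the proof of Theorem~\ref{main}, the number of non-zero entries in the column \eqref{entry} is $|\gamma S(0)|^{-2}$, and $|\gamma|^2=3^{-d}$ by unitarity. There are $3^d/|\Gamma|$ vertices, so mixing occurs at time $2\pi/9$ if and only if
\[\Bigl|\sum_{g\in\Gamma}\omega^{\wt(g)}\Bigr|^2=|\Gamma|.\]

\section{A Sufficient Condition in Hamming Schemes}

We turn to result (B). For $T\subseteq\{1,\ldots,d\}$, let $J_T$ be the Kronecker product of $d$ matrices of order $q$, with $J$ in the positions of $T$ and $I$ elsewhere. These matrices commute, and $q^{-|T|}J_T$ is a projection. Comparing entries, we see that for an indeterminate $x$,
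\[\sum_{r=0}^d x^rA_r=\bigl((1-x)I+xJ\bigr)^{\otimes d}=\sum_T x^{|T|}(1-x)^{d-|T|}J_T.\]
Thus, for any set of distances $R$,
\begin{equation}\label{expand}
\sum_{r\in R}A_r=\sum_Tc_{|T|}J_T,\qquad\text{where}\quad c_j=\sum_{r\in R}[x^r]\,x^j(1-x)^{d-j}.
\end{equation}
At a suitable time the terms with $|T|\ge2$ have no effect on the walk, and what remains is an accelerated walk on the Hamming graph.

\begin{lemma}\label{drop}
Let $X$ have the adjacency matrix \eqref{expand}, and let $n\ge0$. Suppose that
\begin{enumerate}[(i)]
\item $p^n$ is the largest power of $p$ dividing $c_1$;
\item $p^{n+1}$ divides $q^{j-1}c_j$ for $2\le j\le d$.
\end{enumerate}
Then $X$ admits uniform mixing at time $t=2\pi/(qp^{n+1})$.
\end{lemma}

\begin{proof}
If $|T|=j\ge2$, then $tc_jJ_T$ is a projection multiplied by $tc_jq^j$. By (ii) this scalar lies in $2\pi\ints$, so $\exp(itc_jJ_T)=I$. The terms with $|T|\le1$ add up to $(c_0+dc_1)I+c_1A_1$. Hence $U(t)$ is a scalar multiple of $\exp(itc_1A_1)$. By (i), $e^{iqtc_1}$ is a primitive $p$-th root of unity, and Lemma~\ref{hamming} applies.
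\end{proof}

For a single distance graph, (i) and (ii) are the conditions reached through Krawtchouk polynomials in \cite[Lemmas 8.2 and 8.3]{GZ}.

\section{Faster Mixing on Unions of Distance Graphs}

Our first application proves (B) for both values of $q$ together. It does not matter whether the distance $0$ is included below, since adding $I$ to the adjacency matrix only multiplies $U(t)$ by $e^{it}$.

\begin{theorem}\label{unions}
Let $k\ge2$ and $d=2k-1$, and let $R$ consist of the distances in one residue class modulo $p$. The Cayley graph over $\ints_q^d$ with adjacency matrix $\sum_{r\in R}A_r$ admits uniform mixing at time $2\pi/q^k$.
\end{theorem}

\begin{proof}
Work in $\ints[x]/(x^p-1)$ with basis $1,x,\ldots,x^{p-1}$, so that multiplication by $x$ permutes coefficients. By \eqref{expand}, $c_j$ is one of the $p$ coefficients of $(1-x)^{d-j}$. For both values of $q$ we have $(1-x)^3=-qx(1-x)$ in this ring. Therefore
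\[(1-x)^{d-j}=(-qx)^{k-j}(1-x)^{j-1}\qquad(2\le j\le k),\]
and $q^{k-1}$ divides $q^{j-1}c_j$ for these $j$. For $j>k$ this divisibility is trivial. Likewise
\[(1-x)^{d-1}=(-qx)^{k-2}(1-x)^2,\]
where $(1-x)^2$ is $1-2x+x^2$ if $q=3$, and $2-2x$ if $q=4$. So the largest power of $p$ dividing $c_1$ is $q^{k-1}/p$. Apply Lemma~\ref{drop} with $p^{n+1}=q^{k-1}$.
\end{proof}

For $q=3$ these are the graphs of \cite[Theorem 9.1]{GZ}, and the divisibility of $c_j$ is an instance of Fleck's congruence \cite[Ch IX]{Dickson}. The statement in \cite{GZ} pairs the dimension $2k+1$ with the time $2\pi/3^k$. This is a slip in the index: for $k=1$ it includes $H(3,3)$, whose transition matrix at time $2\pi/3$ is scalar. The congruence in their proof gives the time $2\pi/3^{k+1}$, in agreement with Theorem~\ref{unions}. For $q=4$ the graphs come from the regular symmetric Hadamard matrix $(2I-J)^{\otimes d}$, and are of the type studied in \cite{GMR}.

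\section{Faster Mixing on Single Distance Graphs}

The other examples for (B) in \cite{GZ} are three families of distance graphs, which turn out to be cases of one statement. As in \cite{Chan,GZ}, we count carries. Say that the sum of two non-negative integers has a \textsl{carry at} $\ell\ge1$ if their least non-negative residues modulo $p^\ell$ add up to at least $p^\ell$. The following can be found in \cite[Ch IX]{Dickson}.

\begin{theorem}[Kummer]
For integers $a,b\ge0$, the exponent of the prime $p$ in $\binom{a+b}{b}$ equals the number of $\ell$ at which the sum of $a$ and $b$ has a carry.\qed
\end{theorem}

\begin{theorem}\label{distance}
Let $m,n\ge0$, and put $N=p^{m+n}$ and $d=2N-p^m$. If $N-p^m<r\le N$, then the distance graph $X_r$ of $H(d,q)$ admits uniform mixing at time $2\pi/(qp^{n+1})$.
\end{theorem}

\begin{proof}
We verify the conditions of Lemma~\ref{drop}. Here $c_j=0$ for $j>r$, and $c_j=\pm\binom{d-j}{r-j}$ for $1\le j\le r$. In the latter case write
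\[d-r=N-u,\qquad r-j=N-w,\]
so that $u,w\ge1$ and $u+w=p^m+j$. The sum of $d-r$ and $r-j$ has a carry at $\ell$ whenever
\begin{equation}\label{carry}
p^m+j\le p^\ell\le N,
\end{equation}
because the two residues are then $p^\ell-u$ and $p^\ell-w$.

For $j=1$, this gives the $n$ carries with $m<\ell\le m+n$. There is none with $\ell>m+n$, since then $d-1<p^\ell$. There is none with $\ell\le m$, since then $d-1\equiv-1\pmod{p^\ell}$, and two residues cannot add up to $2p^\ell-1$. This proves (i).

For $2\le j\le r$, write $q^{j-1}=p^s$. Since $1+j\le q^{j-1}$, we have $p^m+j\le p^{m+s}$, and \eqref{carry} holds for $m+s\le\ell\le m+n$. There are thus at least $n+1-s$ carries, which proves (ii).
\end{proof}

We now recover Theorems 8.5 and 8.6 of \cite{GZ}. The first of these is part (a) below for $r\in\{3^k-1,3^k-4,3^k-7\}$.

\begin{corollary}
For each $k\ge2$, uniform mixing occurs on the distance graph $X_r$ of
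\begin{enumerate}[(a)]
\item $H(2\cdot3^k-9,3)$ at time $2\pi/3^k$, if $3^k-8\le r\le3^k$;
\item $H(2^{k-1}-1,4)$ at time $\pi/2^k$, if $r=2^{k-2}$;
\item $H(2^k-2,4)$ at time $\pi/2^k$, if $r\in\{2^{k-1}-1,2^{k-1}\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In Theorem~\ref{distance} take $n=k-2$, and $m=2,0,1$ respectively.
\end{proof}

\section{Open Problems}

We close with two questions that these arguments do not answer.

\begin{enumerate}
\item Question: Is there an analogue of Corollary~\ref{gram} at time $2\pi/27$?

The proof of Theorem~\ref{main} depends on the entries for $H(d,3)$ being proportional to $\omega^{x^Tx}$. This fails at earlier times.

\item Question: For $k\ge3$, what is the least $d$ such that some Cayley graph over $\ints_q^d$ admits uniform mixing at time $2\pi/q^k$?

By Theorem~\ref{unions}, it is at most $2k-1$.
\end{enumerate}

\end{document}
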